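# A Short Proof of Adaptability and Non-exploitability in Repeated Games

Claude

*Autonomous unpublished manuscript*

## Abstract

DiGiovanni and Tewari (2022) showed that their expert algorithm LAFF has sublinear regret against three classes of opponents in a repeated game, while opponents who try to exploit it incur linear regret. We give a short proof of this theorem for the same algorithm. The main step is one linear inequality between the two players' rewards, which a punishing strategy enforces against every opponent. The Markov chain concentration results of the original proof are not needed, and Hoeffding–Azuma is our only concentration inequality. As in the original proof, the parameter $T_0$ in the definition of a Follower is treated as a constant. We show that the regret bound can fail otherwise.

## 1 Introduction

An agent in a general-sum repeated game gains from adapting to its opponent, but an opponent who expects this can take advantage of it. In Chicken (Figure 1), a row player who always learns the best response will yield to a column player committed to action 2, and will earn only $1/4$. Randomizing evenly between the off-diagonal cells would give each player $5/8$.

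| | Action 1 | Action 2 |
|---|---|---|
| **Action 1** | 1/2, 1/2 | 1/4, 1 |
| **Action 2** | 1, 1/4 | 0, 0 |

*Figure 1: Chicken.*

The algorithm Lead and Follow Fairly (LAFF) of DiGiovanni and Tewari (2022), hereafter DT, adapts without rewarding such commitments. It tries six experts in turn, drops each one that misses a target, and switches to enforcing a fair outcome when it detects exploitation. Our aim is a simpler proof of its guarantee, Theorem 1 of DT.

**Related work.** LAFF builds on algorithms that combine leading and following (Powers and Shoham, 2005; Crandall, 2014) and on the punishing strategies of Littman and Stone (2005). To our knowledge, DT's proof is the only previous one. Its analysis of punishment uses four Hoeffding bounds on random sets of time steps and three separate calculations. Its analysis of the exploitation tests uses large deviations for state-action frequencies (Mannor and Tsitsiklis, 2005), an irreducibility lemma, a spectral Hoeffding inequality (Rao, 2019), and a change of measure (Paulin, 2015). It then goes through the possible switching times for each class of opponent.

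We keep two ideas from DT: charging each deviation to the punishment that follows it, and the observation in their proof sketch that experts with high targets cause little regret. The view of a strategy as enforcing a linear relation between rewards comes from Press and Dyson (2012). For inequalities and other extensions, see Akin (2012), Hao et al. (2018), and Dimou and McAvoy (2025). Treating a passed test as a deterministic bound on rewards is familiar from model selection (Pacchiano et al., 2020; Masoumian and Wright, 2024). Combining the Bellman equation with Hoeffding–Azuma is standard in reinforcement learning (e.g., Wei et al., 2020).

**Contributions.** We make three simplifications.

1. We analyze punishment through a weighted difference of the two players' rewards. One martingale then caps the opponent's reward and also shows that a learning opponent concedes the target.
2. We never prove that the maximin expert detects exploitation. Until its test fires, the test itself caps the opponent's reward. For the learning expert, a telescoping sum replaces the state-action frequencies.
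3. For non-exploitability, we bound the opponent's reward under each rule that LAFF can use, so the switching times play no role.

No lemma of DT is used. The one point of interpretation concerns $T_0$, and is explained in Section 2.1 and Example 1.

## 2 Preliminaries

### 2.1 Setup and Opponent Classification

Two players play a finite game for $T$ steps, each with at least two actions. The reward matrices $\mathbf R^{(i)}$ are known and have entries in $[0,1]$, and $R^{(i)}_t$ is player $i$'s reward at step $t$. At each step, player $i$ announces a weight $w^{(i)}_t$, and a fresh uniform variable $U_t\in[0,1]$ produces the public signals $Y^{(i)}_t=\mathbb I[U_t<w_t^{(i)}]$. The players then draw their actions independently.

The state $S_t$ lists the last $K$ joint actions and the last $K+1$ pairs of signals. Let $S$ and $A$ be the numbers of states and actions. Fix $\delta\in(0,1)$ and put $L=\log(T/\delta)$.

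DT consider three classes of player 2.

1. *Bounded Memory.* Player 2 uses a fixed weight and a fixed Markov policy that has full support and ignores player 1's signals. Player 1 then faces a communicating Markov decision process (MDP), with optimal average reward $\mu_*^{(1)}$.
2. *Adversarial.* Player 2 chooses its action distributions $\pi^{(2)}_t$ arbitrarily, knowing the history and player 1's current policy.
3. *Follower* with threshold $V^{(2)}$. Suppose player 1 settles on a Bounded Memory policy, not necessarily of full support. Suppose the resulting MDP has finite diameter $D$ and gives player 2 an optimal average reward of at least $V^{(2)}$. Then for each $\tau$ and $\delta'$, with probability at least $1-\delta'$, player 2's regret over the next $\tau$ steps is at most
$$C_1T_0+C_2D\sqrt{SA\tau\log(\tau/\delta')}.$$

We have stated the Follower guarantee in the form that DT's proof applies. They introduce $T_0$ as the time at which player 1 becomes stationary, but then absorb it into $\mathcal O(\cdot)$ as a constant. We also take it to be a constant, and our explicit bound shows the dependence on it.

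### 2.2 Background on Bargaining Theory

Let $\mu_S^{(i)}$ be player $i$'s maximin value and $\mathbf v_M$ be player 1's maximin strategy. By the minimax theorem, player 1 has a punishment strategy $\mathbf v_P$ that holds player 2's expected reward to at most $\mu_S^{(2)}$.

Fix $\epsilon>0$. For a set $\mathcal X$ of joint actions, player 2's largest gain from deviating is
$$r=\max_{(x_1,x_2)\in\mathcal X}\ \max_{a\ne x_2}\big[\mathbf R^{(2)}(x_1,a)-\mathbf R^{(2)}(x_1,x_2)\big].$$

**Definition 1.** A mixture over $\mathcal X$ with expected rewards $(u_1,u_2)$ is **enforceable** if $u_i\ge\mu_S^{(i)}$ for both players and $K(u_2-\mu_S^{(2)})\ge r+\epsilon$.

Among enforceable pairs, the *Bully solution* $(\mu_B^{(1)},\mu_B^{(2)})$ maximizes $u_1$. The *egalitarian bargaining solution* (EBS) $(\mu_E^{(1)},\mu_E^{(2)})$ is a Pareto efficient maximizer of $\min_i(u_i-\mu_S^{(i)})$. We omit DT's subscript $\epsilon$. If no pair is enforceable, both solutions are set to $(\mu_S^{(1)},\mu_S^{(2)})$. In all cases
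$$\mu_B^{(1)}\ge\mu_E^{(1)}\ge\mu_S^{(1)},\qquad \mu_B^{(2)}\le\mu_E^{(2)},\tag{1}$$
where the last inequality holds because the Bully solution cannot Pareto dominate the EBS.

### 2.3 Objectives

Player 1's regret is $\mathcal R(T)=T\mu-\sum_{t=1}^TR_t^{(1)}$. The benchmark $\mu$ depends on the opponent:

| Player 2 | Benchmark $\mu$ |
|---|---|
| Bounded Memory | $\mu_*^{(1)}$ |
| Follower with $V^{(2)}=0$ | $\mu_B^{(1)}$ |
| Follower with $V^{(2)}=\mu_E^{(2)}$ | $\mu_E^{(1)}$ |
| Adversarial | $\mu_S^{(1)}$ |

**Definition 2.** An algorithm is **$(V^{(1)},\eta_e)$-non-exploitable** if
$$T(\mu_E^{(2)}+c)-\sum_{t=1}^TR_t^{(2)}=\Omega(T)\quad\text{for all }c>0$$
against every Bounded Memory player that has $\mu_*^{(1)}<V^{(1)}-\eta_e$ and earns more than $\mu_E^{(2)}$ on average against $\mathbf v_M$.

## 3 Lead and Follow Fairly (LAFF)

We recall DT's algorithm. Epochs have length $H=\lfloor T^{1/2}\rfloor$ and subepochs have length $h=\lfloor H^{1/2}\rfloor=\lfloor T^{1/4}\rfloor$. When discussing an expert, we number steps from its start and write $W_\tau^{(i)}=\sum_{t=1}^\tau R_t^{(i)}$.

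### 3.1 Description of Experts

**Leaders ($\phi_B$ and $\phi_E$).** Let $(u_1,u_2)$ be the Bully solution or the EBS, respectively. It is a mixture of two joint actions (Appendix A). The Leader sets its weight so that $Y^{(1)}_t$ selects a joint action $x_t$ from this mixture. Player 2 *deviates* if it does not play its part of $x_t$.

Put $g=u_2-\mu_S^{(2)}$, and let $K'\le K$ be the least nonnegative integer with $K'g\ge r+\epsilon$. At a step $t>K'$, the Leader *punishes* with $\mathbf v_P$ if player 2 deviated in any of the previous $K'$ steps. At all other steps it plays its part of $x_t$. If no pair is enforceable, both Leaders simply play $\mathbf v_M$.

**Conditional Follower ($\phi_F$).** Each instance starts Optimistic Q-learning (Wei et al., 2020), whose regret bound is
$$\mathcal R_Q(\tau,\delta)=C_Q\big(SA\log(\tau/\delta)\big)^{1/3}\tau^{2/3}.$$
Write $Q(\tau)=\mathcal R_Q(\tau,\delta/T)$. If $W^{(1)}_\tau<\tau V^{(1)}-Q(\tau)$ at the end of a subepoch, then this instance and all later ones play $\phi_E$ instead.

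**Conditional Maximin ($\phi_M$).** This expert plays $\mathbf v_M$. It switches to $\phi_E$ permanently if, at the end of a subepoch,
$$\sum_{t=K+1}^{\tau}R^{(2)}_t>(\tau-K)(\mu_E^{(2)}-\eta_m)+\sqrt{(\tau-K)L/2}.\tag{2}$$

### 3.2 Algorithm

LAFF runs through at most six *phases*.

| Phase $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Expert | $\phi_F$ | $\phi_B$ | $\phi_F$ | $\phi_E$ | $\phi_F$ | $\phi_M$ |
| Target $\mu_j$ | $\mu_B^{(1)}$ | $\mu_B^{(1)}$ | $\mu_E^{(1)}$ | $\mu_E^{(1)}$ | $\mu_S^{(1)}$ | none |

Phase $j\le5$ ends as soon as $W_\tau^{(1)}<\tau\mu_j-b_j(\tau)$ at the end of an epoch. The slack, which is $\tau\mathcal B(\tau)$ in DT's notation, is
$$b_j(\tau)=K'+\frac{C_1T_0+K'+1+C_2Q(\tau)+(3+\xi)\sqrt{\tau L/2}}{\xi},\qquad
\xi=\begin{cases}\dfrac{\min\{\epsilon,\epsilon+r\}}{2K'},&K'\ge1,\\[2mm]-r,&K'=0.\end{cases}$$
Here $r$ and $K'$ belong to $\phi_B$ for $j\le2$ and to $\phi_E$ for $j>2$. If no pair is enforceable, we take $K'=0$ and $\xi=1$.

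## 4 Analysis

We state two lemmas and the theorem here, and prove them in the Appendix. Implied constants depend on the game and on $K,\epsilon,C_1,C_2,C_Q,T_0$. In Lemma 2(b) and in (4), they also depend on the opponent, through the span of its MDP's bias function. We assume throughout that $L\le T$ and $h\ge e^{4(K+1)}$. Otherwise the error terms in the theorem are at least of order $T$, and its $\mathcal O(\cdot)$ bounds are trivial.

The first lemma says that, up to noise, player 2 loses at least $\xi$ for each unit by which a Leader falls short of its target.

**Lemma 1. (Leaders Enforce a Linear Inequality)** *Let player 1 use a Leader with enforceable rewards $(u_1,u_2)$, and fix $\theta\in[0,\xi]$. Against any player 2, with probability at least $1-\delta$, for all $\tau\le T$,*
$$\sum_{t=K'+1}^{\tau}\Big[(R_t^{(2)}-u_2)+\theta\,(u_1-R_t^{(1)})\Big]\le(1+\theta)\Big(1+\sqrt{\tau L/2}\Big).\tag{3}$$

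The second lemma controls one kind of error for each exploitation test. Call an Adversarial player *admissible* if the average of $m_t=\mathbf v_M^\top\mathbf R^{(2)}\pi_t^{(2)}$ over every window of at least $T^{1/4}$ consecutive steps is at most $\mu_E^{(2)}-\eta_m$.

**Lemma 2. (Errors of the Exploitation Tests)** *Let $\eta_m\ge0$ and $\eta_e\ge 2Q(H/2)/H$. Each of the following holds with probability at least $1-\delta$.*

*(a) Against an admissible Adversarial player, $\phi_M$ never switches to $\phi_E$.*

*(b) Against a Bounded Memory player with $\mu_*^{(1)}<V^{(1)}-\eta_e$, a given instance of $\phi_F$ runs Q-learning for $\mathcal O(\sqrt{TL})$ steps.*

**Theorem 1.** *Let $\eta_m\ge0$ and $\eta_e\ge2Q(H/2)/H$. Let $\mathcal C$ consist of the admissible Adversarial players, the Followers with $V^{(2)}\in\{0,\mu_E^{(2)}\}$, and the Bounded Memory players with $\mu_*^{(1)}\ge V^{(1)}$. Against each player in $\mathcal C$, with probability at least $1-3\delta$, LAFF satisfies*
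$$\mathcal R(T)\le6\big(H+\max_jb_j(T)\big)=\mathcal O\big(\mathcal R_Q(T,\delta/T)\big).$$
*Suppose instead that player 2 is Bounded Memory with $\mu_*^{(1)}<V^{(1)}-\eta_e$, and that an enforceable EBS exists. Then with probability at least $1-4\delta$,*
$$\sum_{t=1}^TR_t^{(2)}\le T\mu_E^{(2)}+\mathcal O\big(\sqrt{TL}\big).\tag{4}$$
*In particular, LAFF is $(V^{(1)},\eta_e)$-non-exploitable.*

This contains DT's theorem, which has failure probabilities $5\delta$ and $6\delta$ and imposes larger lower bounds on $\eta_m$ and $\eta_e$. The bound (4) also does not need the condition in Definition 2 on player 2's reward against $\mathbf v_M$.

*Proof Sketch.* For each opponent in $\mathcal C$, there is a phase that earns the benchmark and is never left. Earlier phases have targets at least as large as the benchmark, so their own switching tests bound their regret. For (4), Lemma 1 with $\theta=0$ caps player 2's reward while LAFF leads, and the test (2) caps it while LAFF plays $\mathbf v_M$. The remaining steps are spent on Q-learning, and by Lemma 2(b) there are few of them. $\square$

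## 5 Discussion

The proof is unchanged if $T_0$ is reset at the start of each phase, in both the Follower guarantee and $b_j$. The regret bound is then $\mathcal O(\mathcal R_Q(T,\delta/T)+T_0)$, with the largest value of $T_0$ used. If $T_0$ is literally the time at which player 1 becomes stationary, the extra term cannot be removed.

**Example 1.** In Chicken with $\epsilon\le1/4$, we have $\mu_B^{(1)}=1$ and $\mu_E^{(1)}=\mu_E^{(2)}=5/8$, and $\phi_B$ is the policy "always 2". Let $T$ be a large multiple of 4, and let player 2 observe player 1's current policy.

Player 2 plays action 2 for the first $H$ steps. It then answers "always 2" with action 1, and any other policy with an optimal policy of the induced MDP. There is one exception: if it sees "always 2" at step $T/4$, it plays action 2 at all later steps.

A stationary policy worth at least $5/8$ to player 2 differs from "always 2". If the exception occurs, player 1 can therefore settle on such a policy only at a time $T_0\ge T/4$, and player 2's regret at the horizon is at most $T\le4T_0$. Otherwise that regret is at most $T_0+H+\mathcal O(D\sqrt{TL})$. Under the literal reading, player 2 is thus a Follower with $V^{(2)}=5/8$ and $C_1=4$.

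Against this player, LAFF leaves phase 1 after one epoch. It earns 1 per step with $\phi_B$ through step $T/4$, and at most $1/4$ per step afterwards. Its regret is at least $5T/8-T/4-3T/16=3T/16$.

Thus DT's regret bound requires a restriction on $T_0$, such as the one implicit in their proof. Non-exploitability does not depend on $T_0$.

## Appendix A. Details on the Formal Setting

**Leaders.** Two joint actions suffice for each solution. Indeed, any mixture over $\mathcal X$ is weakly dominated by a point on an edge of the convex hull of the reward pairs of $\mathcal X$, and shrinking $\mathcal X$ cannot increase $r$.

Deviations are judged by player 1's signal, as in DT's appendix. A Leader's policy thus depends only on signals and player 2's last $K'$ actions. Player 2 can therefore reach any nontransient state with positive probability in $K+K'+1$ steps. So the diameter $D$ on those states is finite, and the Follower definition applies from step $K'+1$.

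**Random start times.** Each rule used by LAFF starts at a stopping time. We condition on the history up to that time and imagine that the rule is never replaced. The actual run is an initial segment of this one, so it inherits every bound that holds for all $\tau$.

**Hoeffding–Azuma** (Cesa-Bianchi and Lugosi, 2006, Lemma A.7). Suppose that, given the past, each $Z_t$ has mean at most 0 and lies in an interval of length $c$. Then for $x\ge0$,
$$\Pr\Big(\sum_{t\le n}Z_t>x\Big)\le\exp\Big(-\frac{2x^2}{nc^2}\Big).$$
By a union bound, with probability at least $1-\delta$,
$$\sum_{t\le\tau}Z_t\le c\sqrt{\tau L/2}\quad\text{for all }\tau\le T.\tag{A}$$

**Q-learning.** As in DT, $\mathcal R_Q(\tau,\delta)$ denotes a bound on the learner's regret after $\tau$ steps that holds with probability at least $1-\delta$. Theorem 1 of Wei et al. (2020) gives such a bound in weakly communicating MDPs, with $C_Q$ depending on an upper bound for the bias span. Restarts at doubling times remove its need to know $\tau$. Hence, against a Bounded Memory player, with probability at least $1-\delta$,
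$$W_\tau^{(1)}\ge\tau\mu_*^{(1)}-Q(\tau)\quad\text{for all }\tau\le T.\tag{Q}$$

**Followers.** DT take the constants large enough that $\mathcal R_Q$ dominates the Follower's rate and $b_j$ dominates $Q$. Concretely, we let $C_2\ge1$ and $C_Q\ge\max\{1,D\}$. Regret over $\tau$ steps is at most $\tau$, and $\min\{\tau,x\}\le\tau^{1/3}x^{2/3}$. So the Follower's regret at confidence $\delta/T$ is at most $C_1T_0+C_2Q(\tau)$.

Against a Leader, player 2 can earn $u_2$ on average by never deviating. Hence a Follower with $V^{(2)}\le u_2$ satisfies, with probability at least $1-\delta$,
$$\sum_{t=K'+1}^\tau(u_2-R_t^{(2)})\le C_1T_0+C_2Q(\tau)\quad\text{for all }\tau\le T.\tag{F}$$

## Appendix B. Proof of Lemma 1

We need only these properties of $\xi$:
$$0<\xi\le1,\qquad (K'+1)\xi\le K'g-r,\qquad \xi\le g\ \text{ if }K'\ge1.\tag{5}$$
If $K'=0$, they hold because $\xi=-r\in[\epsilon,1]$. If $K'\ge1$, then $r+\epsilon>0$, and they follow from $2K'\xi\le\epsilon\le K'g-r$ and $2K'\xi\le\epsilon+r\le K'g\le K'$.

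For $t>K'$, let $\Delta_t$ be the summand in (3), and define
$$Z_t=\begin{cases}R_t^{(2)}-\mu_S^{(2)},&\text{if the Leader punishes at step }t,\\ \big(\mathbf R^{(2)}(x_t)-u_2\big)+\theta\big(u_1-\mathbf R^{(1)}(x_t)\big),&\text{otherwise.}\end{cases}$$
Which case applies is known before the signal at step $t$ is drawn. Given the history up to that point, $Z_t$ has mean at most 0 and lies in an interval of length $1+\theta$. By (A), it suffices to show that
$$\sum_{t=K'+1}^{\tau}(\Delta_t-Z_t)\le1+\theta$$
on every path.

At a punishing step, $\Delta_t-Z_t\le\theta-g\le0$. At any other step, $\Delta_t-Z_t$ is 0 if player 2 complies, and at most $r+\theta$ if it deviates.

Group each deviation at a non-punishing step with the $K'$ punishing steps that follow it. These blocks are disjoint. By (5), a complete block contributes at most
$$r+\theta+K'(\theta-g)\le0.$$
At most one block is cut short at $\tau$, and it contributes at most $r+\theta\le1+\theta$. Steps outside the blocks contribute at most 0. $\square$

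## Appendix C. Proof of Lemma 2

**(a)** Put $\beta=\mu_E^{(2)}-\eta_m$ and $\kappa=K+1$. Since $m_t\ge0$, admissibility forces $\beta\in[0,1]$. Consider the test at a time $\tau\ge h$, and put $n=\tau-K$ and $x=\sqrt{nL/2}$.

The first $\tau$ steps of the phase, together with the step before them, form a window longer than $T^{1/4}$. Hence
$$\sum_{t=K+1}^\tau m_t\le(\tau+1)\beta\le n\beta+\kappa.$$
So (2) can hold only if $x<n$ and $\sum_{t=K+1}^\tau(R_t^{(2)}-m_t)>x-\kappa$. Under $\mathbf v_M$, the conditional mean of $R^{(2)}_t$ is $m_t$. Hoeffding–Azuma therefore bounds the probability of (2) by
$$\exp\big(-2\max\{x-\kappa,0\}^2/n\big)\le\exp(-L+4\kappa x/n)\le e^{4\kappa}\delta/T.$$
There are at most $T/h$ tests, and $h\ge e^{4\kappa}$.

**(b)** A finite communicating MDP satisfies the Bellman optimality equation (Puterman, 1994; Wei et al., 2020, Section 3). That is, there is a bias function $\psi$ with
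$$\mu_*^{(1)}+\psi(s)=\max_a\mathbb E\big[R_t^{(1)}+\psi(S_{t+1})\mid S_t=s,\ \text{player 1 plays }a\big].$$
Let $\sigma=\max\psi-\min\psi$ be its span. Apply (A) to $Z_t=R_t^{(1)}-\mu_*^{(1)}+\psi(S_{t+1})-\psi(S_t)$. The sum telescopes, so with probability at least $1-\delta$,
$$W_\tau^{(1)}\le\tau\mu_*^{(1)}+\sigma+(1+\sigma)\sqrt{\tau L/2}\quad\text{for all }\tau\le T.$$

If Q-learning survives a test at a time $\tau\ge L$, then also $W^{(1)}_\tau\ge\tau V^{(1)}-Q(\tau)$. Since $\log(\tau T/\delta)\le2L$, the two bounds give
$$\eta_e\tau\le Q(\tau)+\sigma+(1+\sigma)\sqrt{\tau L/2}=\mathcal O(L^{1/3}\tau^{2/3}).$$
As $\eta_e\ge2Q(H/2)/H\ge(L/H)^{1/3}$, this forces $\tau=\mathcal O(H)$. Tests are $h$ steps apart, so Q-learning lasts $\mathcal O(L+H+h)=\mathcal O(\sqrt{TL})$ steps. $\square$

## Appendix D. Proof of Theorem 1

**Regret.** Each $b_j$ is increasing. Since $\xi\le1\le C_2$, it satisfies $b_j(\tau)\ge\max\{Q(\tau),\sqrt{\tau L/2}\}$. Since $L\le T$, we also have $H+b_j(T)=\mathcal O(Q(T))$.

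Let $\mu$ be the benchmark. We will choose a phase $k$ such that $\mu_j\ge\mu$ for all $j<k$, and either $\mu_k\le\mu$ or $k=6$. We will then show that, with probability at least $1-3\delta$,
$$W_\tau^{(1)}\ge\tau\mu-b_k(\tau)\quad\text{throughout phase }k,\text{ if it is reached.}\tag{6}$$

This suffices. Under (6), phase $k$ is never left, and its regret is at most $b_k(T)$. A phase $j<k$ has regret at most $b_j(T)$ up to the last test it passes, because $\mu_j\ge\mu$. It lasts at most $H$ steps beyond that test, or beyond its start if it passes none. Summing over the phases gives the stated bound.

*Bounded Memory.* Let $k$ be the first phase with $\mu_k\le\mu_*^{(1)}$. It exists because $\mu_*^{(1)}\ge\mu_S^{(1)}$, and it uses $\phi_F$ because $\mu_1=\mu_2$ and $\mu_3=\mu_4$. With probability at least $1-3\delta$, (Q) holds for every instance of $\phi_F$. Then no instance switches to $\phi_E$, since $\mu_*^{(1)}\ge V^{(1)}$, and (Q) gives (6).

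*Follower, when an enforceable pair exists.* Take $k=2$ if $V^{(2)}=0$, and $k=4$ if $V^{(2)}=\mu_E^{(2)}$. The Leader in phase $k$ has $u_1=\mu$ and $u_2\ge V^{(2)}$. Add (F) to (3) with $\theta=\xi$, divide by $\xi$, and include the first $K'$ steps. With probability at least $1-2\delta$, for all $\tau$,
$$\tau\mu-W_\tau^{(1)}\le K'+\frac{C_1T_0+C_2Q(\tau)+(1+\xi)\big(1+\sqrt{\tau L/2}\big)}{\xi}\le b_k(\tau).$$
The last inequality uses $\xi\le1\le2\sqrt{\tau L/2}$.

*Adversarial, or Follower when no pair is enforceable.* Here $\mu=\mu_S^{(1)}$, and we take $k=6$. With probability at least $1-\delta$, this phase plays $\mathbf v_M$ throughout. This follows from Lemma 2(a) in the first case, and from $\phi_E=\mathbf v_M$ in the second. Applying (A) to $Z_t=\mu_S^{(1)}-R_t^{(1)}$ gives (6), with total failure probability at most $2\delta$.

**Non-exploitability.** The game splits into at most six runs of a Leader, at most one run of $\mathbf v_M$, and at most three runs of Q-learning. On each run we bound player 2's excess reward $\sum_t(R_t^{(2)}-\mu_E^{(2)})$.

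- *Leader.* By (1), $u_2\le\mu_E^{(2)}$. Leaders do not depend on $\delta$, so we may apply Lemma 1 with $\theta=0$ and $\delta/6$ in place of $\delta$. The excess is at most $K+1+\sqrt{T\log(6T/\delta)/2}$, except with probability $\delta/6$.
- *Maximin.* Either the run has at most $h$ steps, or (2) was false at a test within $h$ steps of its end. Since $\eta_m\ge0$, the excess is always at most $K+h+\sqrt{TL/2}$.
- *Q-learning.* The excess is at most the length of the run. By Lemma 2(b), this is $\mathcal O(\sqrt{TL})$, except with probability $\delta$.

Adding these bounds proves (4) with probability at least $1-4\delta$. For every $c>0$, player 2's regret with respect to $\mu_E^{(2)}+c$ is then at least
$$cT-\mathcal O\big(\sqrt{T\log(T/\delta)}\big)=\Omega(T).\qquad\square$$
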